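\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz-cd, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^{*}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Topological Graph Algebras with a Unique Trace]{Ordered K-Theory of Topological Graph Algebras with a Unique Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

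\begin{abstract}
  We construct a topological graph $E$ such that $\cstar(E)$ is simple, unital, and has a unique tracial state, and such that every finite piece of the ordered $\K_0$-group of every AH-algebra occurs in $\K_0(\cstar(E))$.  Thus the order on the $\K_0$-group of a minimal, uniquely ergodic topological graph obeys no universal law beyond those which hold for vector bundles.  The proof uses finite covering spaces and the classification of maps from $B\Z/p$ to $BU(k)$.  The same construction gives simple, unital topological graph algebras with a unique trace and any stable rank greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Katsura's topological graph algebras \cite{Katsura:TGA1, Katsura:TGA2} include the algebras of discrete graphs, crossed products by homeomorphisms, and, up to Morita equivalence, many inductive limits of homogeneous \cstar-algebras.  Their traces are well understood.  Schafhauser \cite{Schafhauser} identified the gauge invariant tracial states on $\cstar(E)$ with the invariant measures on $E$, and Christensen \cite{Christensen} showed that a simple, separable topological graph algebra has no other tracial states.  In the last section of \cite{Schafhauser}, invariant measures are used to study the positive cone of $\K_0(\cstar(E))$ when $E^0$ is totally disconnected, and it is pointed out that almost nothing is known about this cone for a general graph.  The question behind that section is how much of the order structure of $\cstar(E)$ the invariant measures control.

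For the two classical sources of stably finite examples the answer is now known, and a unique invariant measure controls everything.  The crossed product by a minimal homeomorphism of an infinite compact metric space has stable rank one \cite{AlboiuLutley}.  It absorbs the Jiang-Su algebra $\mathcal{Z}$ when the mean dimension is zero, and in particular when the system is uniquely ergodic \cite{ElliottNiu}, and its radius of comparison has recently been identified with half the mean dimension \cite{OpenAI}.  Similarly, a simple, unital AH-algebra with diagonal connecting maps has stable rank one \cite{ElliottHoToms}, and it has strict comparison if its trace is unique \cite{Niu}.  None of these results restricts the dimension of the underlying spaces.  Together with the comparison theorem for ample groupoids in \cite{ElekTimar}, they suggest that a simple topological graph algebra with a unique trace should have stable rank one and a weakly unperforated $\K_0$-group.

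We show that this fails as badly as it can for an AH-algebra.  Our results are the following.

\begin{theorem*}
In each of the following statements, $E$ is a second countable topological graph with no cycles and with compact vertex space, and $\cstar(E)$ is a simple, unital AH-algebra with a unique tracial state $\tau$.
\begin{enumerate}
  \item There is a single graph $E$ with the following property.  For every AH-algebra $A$ and every finite set $S \subseteq \K_0(A)$, there is a group morphism $\psi$ from the subgroup generated by $S$ to $\K_0(\cstar(E))$ such that, for $x \in S$, $\psi(x) \geq 0$ if and only if $x \geq 0$.
  \item For each $n \in \{1, 2, \ldots, \infty\}$, there is a graph $E$ such that $\cstar(E)$ has stable rank $n + 1$ and
  \[ \sup \{ \tau(x) : x \in \K_0(\cstar(E)) \text{ is not positive} \} = n. \]
\end{enumerate}
\end{theorem*}

By (1), the ordered $\K_0$-group of any AH-algebra embeds into an ultrapower of $\K_0(\cstar(E))$; see Corollary \ref{cor:Ultrapower}.

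The closest earlier work is that of Villadsen.  He introduced the use of characteristic classes to obstruct comparison in simple inductive limits \cite{Villadsen1}, and in \cite{Villadsen2} he constructed simple AH-algebras with a unique trace and arbitrary stable rank.  The Euler class computations in Section \ref{sec:StableRank} are mod 2 versions of his.  The connecting maps in \cite{Villadsen2} consist of one copy of the identity and many point evaluations, and the point evaluations are tensored with a Hopf line bundle so that they cannot absorb the identity summand.  This is why the groupoid models found for these algebras in \cite{LiRaad} carry a twist.  A topological graph has no line bundles in its data.  The only twisting available comes from the source map, which may be a non-trivial covering, and the vector bundle defined by a covering always has a trivial summand.  Twisting the point evaluations by a covering therefore protects nothing.

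We twist the identity summand instead.  A $p$-fold cyclic covering replaces a class $x$ by $x \otimes (1 + L + \cdots + L^{p-1})$, where $L$ is a flat line bundle on a lens space, and the point evaluations add a trivial class.  The coefficient of $L$ is still $x$.  Over a lens space of large dimension, this coefficient cannot borrow from the others.  In the generality needed for (1), that statement comes from the theorem of Dwyer-Zabrodsky and Lannes describing the maps from $B\Z/p$ to $BU(k)$, which is a relative of the Sullivan Conjecture.  It protects only obstructions which are visible at the prime $p$, so we also show that every obstruction to positivity is visible at some prime.

The theorem concerns finite pieces of ordered groups, and we do not claim that $\K_0(A)$ itself embeds into $\K_0(\cstar(E))$.  Nor do we obtain a characterization of the graphs for which $\cstar(E)$ is $\mathcal{Z}$-stable.  Our vertex spaces are locally finite dimensional away from one point, but they have infinite dimension, and so they say nothing about the totally disconnected case considered in \cite{Schafhauser}.

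Section 2 fixes notation for topological graphs.  In Section 3 we build a graph from a tower of covering spaces and write its \cstar-algebra as an inductive limit, and Section 4 gives conditions for simplicity and uniqueness of the trace.  Section 5 contains the homotopy theory.  Parts (1) and (2) of the theorem are proved in Sections 6 and 7, respectively.

Vector bundles are complex and carry Hermitian metrics, and $\theta^k$ is the trivial bundle of rank $k$.  We use the same symbol for a bundle or a $\K$-theory class on a space and for its pullback to a product.  A class in $\K^0(Z)$ is \emph{positive} if it is the class of a vector bundle.  An \emph{AH-algebra} is the limit of a sequence of algebras $\Gamma(\End P)$, where $P$ is a vector bundle over a compact metrizable space, which need not be connected.  The symbol $\Z_p$ denotes the $p$-adic integers.

\section{Topological Graph Algebras}

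We follow the conventions of \cite{Katsura:TGA1} and \cite{Schafhauser}, to which we refer for proofs of the facts in this section.

A \emph{topological graph} is a quadruple $E = (E^0, E^1, r, s)$ where $E^0$ and $E^1$ are locally compact Hausdorff spaces, $r : E^1 \rightarrow E^0$ is continuous, and $s : E^1 \rightarrow E^0$ is a local homeomorphism.  The largest open subset of $E^0$ over which $r$ is proper and surjective is denoted $E^0_\reg$.  A path of length $k$ is a word $\alpha = \alpha_1 \cdots \alpha_k$ of edges with $s(\alpha_i) = r(\alpha_{i+1})$, and we put $r(\alpha) = r(\alpha_1)$ and $s(\alpha) = s(\alpha_k)$.  Vertices are paths of length zero.  The space of paths of length $k$ is $E^k$, and $E^* = \coprod_k E^k$.  The \emph{initial segments} of $\alpha$ are $r(\alpha)$ and the paths $\alpha_1 \cdots \alpha_j$ for $1 \leq j \leq k$.

For $\xi, \eta \in C_c(E^*)$, define $\langle \xi, \eta \rangle \in C_c(E^0)$ by
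\[ \langle \xi, \eta \rangle (v) = \sum_{s(\alpha) = v} \overline{\xi(\alpha)} \eta(\alpha). \]
The algebra $\cstar(E)$ is generated by a faithful $\ast$-homomorphism $\pi^0 : C_0(E^0) \rightarrow \cstar(E)$ and a linear map $\pi^1 : C_c(E^1) \rightarrow \cstar(E)$, which are universal subject to the relations
\[ \pi^1(\xi)^* \pi^1(\eta) = \pi^0(\langle \xi, \eta \rangle) \qquad \text{and} \qquad \pi^0(a) \pi^1(\xi) = \pi^1((a \circ r) \xi) \]
and a covariance condition over $E^0_\reg$.  We need covariance only in the following form.  Suppose $U \subseteq E^0_\reg$ is compact and open, and $u_1, \ldots, u_l \in C_c(E^1)$ are non-negative functions such that $s$ is injective on the support of each $u_i$ and $\sum_i u_i^2 = 1_{r^{-1}(U)}$.  Then
\begin{equation}\label{eqn:Covariance}
  \pi^0(1_U) = \sum_{i=1}^l \pi^1(u_i) \pi^1(u_i)^*.
\end{equation}

Products of the elements $\pi^1(\xi)$ define linear maps $\pi^k : C_c(E^k) \rightarrow \cstar(E)$, and we set $t(\xi) = \sum_k \pi^k(\xi|E^k)$ for $\xi \in C_c(E^*)$.  A \emph{covering} will mean a local homeomorphism between compact Hausdorff spaces; it need not be surjective.

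\begin{lemma}\label{lem:HomogeneousSubalgebra}
Let $\Sigma \subseteq E^*$ be a compact open set such that no path in $\Sigma$ is a proper initial segment of another.  Let $P$ be the vector bundle over $s(\Sigma)$ with fibres $P(v) = \ell^2(\Sigma \cap s^{-1}(v))$, so that $\Gamma(P) = C(\Sigma)$.  There is an injective $\ast$-homomorphism $\Gamma(\End P) \rightarrow \cstar(E)$ which sends the rank one operator $\xi \otimes \eta^*$ to $t(\xi) t(\eta)^*$ for all $\xi, \eta \in C(\Sigma)$.
\end{lemma}

\begin{proof}
If $k < l$, $\xi \in C_c(E^k)$, and $\eta \in C_c(E^l)$, then $\pi^k(\xi)^* \pi^l(\eta) = \pi^{l-k}(\zeta)$, where $\zeta(\beta) = \sum_\alpha \overline{\xi(\alpha)} \eta(\alpha\beta)$.  When $\xi$ and $\eta$ are supported in $\Sigma$, the hypothesis gives $\zeta = 0$.  Hence $t(\xi)^* t(\eta) = \pi^0(\langle \xi, \eta \rangle)$ for all $\xi, \eta \in C(\Sigma)$.  As $\pi^0$ is faithful, $t$ is an isometric representation of the Hilbert module $C(\Sigma)$, and so it induces a faithful representation of the compact operators on this module.
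\end{proof}

\section{The Graph of a Tower}

\begin{definition}\label{defn:Tower}
A \emph{tower} consists of the following data for each $m \geq 1$:
\begin{enumerate}
  \item non-empty compact metric spaces $X_m$ and $Y_m$,
  \item a continuous surjection $r_m : Y_m \rightarrow X_m$ and a covering $s_m : Y_m \rightarrow X_{m+1}$, and
  \item a finite set $F_m$ and points $x_f \in X_m$ for $f \in F_m$, not necessarily distinct.
\end{enumerate}
Let $E^0 = \{\infty\} \cup \coprod_m X_m$ be the one point compactification of $\coprod_m X_m$, and let $W_m = \{\infty\} \cup \coprod_{j \geq m} X_j$.  The \emph{graph of the tower} has vertex space $E^0$ and edge space
\[ E^1 = \coprod_{m \geq 1} \big( Y_m \sqcup (F_m \times W_{m+1}) \big). \]
On $Y_m$ the range and source maps are $r_m$ and $s_m$.  On $F_m \times W_{m+1}$ they are $r(f, v) = x_f$ and $s(f, v) = v$.
\end{definition}

The sets $W_m$ are compact and open, so $s$ is a local homeomorphism.  The set $r^{-1}(X_m)$ is compact and is mapped onto $X_m$, and no edge has range $\infty$.  Hence $E^0_\reg = E^0 \setminus \{\infty\}$.  An edge with range in $X_m$ has its source in $W_{m+1}$, so $E$ has no cycles.  As $E^0$ is compact, $\cstar(E)$ is unital.

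For $m \geq 1$, define
\[ \Sigma_m = \{ \alpha \in E^* : s(\alpha) \in W_m \text{ and } r(\alpha_i) \notin W_m \text{ for } 1 \leq i \leq |\alpha| \}. \]
These paths have length less than $m$, and their edges lie in the compact open set $r^{-1}(E^0 \setminus W_m)$.  So $\Sigma_m$ is compact and open.  The source of a proper initial segment of a path in $\Sigma_m$ is outside $W_m$, and hence Lemma \ref{lem:HomogeneousSubalgebra} applies.  Let $P_m$ be the resulting bundle over $W_m$, and view $\Gamma(\End P_m)$ as a subalgebra of $\cstar(E)$.  Note that $\Sigma_1 = E^0$, so $P_1 = \theta^1$.

A path in $\Sigma_{m+1}$ either belongs to $\Sigma_m$ or has the form $\alpha e$ with $\alpha \in \Sigma_m$ and $r(e) \in X_m$.  So for $v \in W_{m+1}$,
\begin{equation}\label{eqn:Fibres}
  P_{m+1}(v) = P_m(v) \oplus \bigoplus_{f \in F_m} P_m(x_f) \oplus \bigoplus_{y \in s_m^{-1}(v)} P_m(r_m(y)).
\end{equation}
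The last sum is empty unless $v \in X_{m+1}$.  By induction, $P_m$ has a canonical trivialization over $W_{m+1}$.  Let $A_m \subseteq \Gamma(\End P_m)$ be the algebra of sections which are constant on $W_{m+1}$, and let $k_m = \dim P_m(\infty)$.  Then
\[ A_m \cong \Gamma(\End (P_m|X_m)) \oplus \mathbb{M}_{k_m}. \]

\begin{proposition}\label{prop:InductiveLimit}
The algebras $A_m$ form an increasing sequence of unital subalgebras of $\cstar(E)$ with dense union.  With respect to \eqref{eqn:Fibres}, the inclusion $\varphi_m : A_m \rightarrow A_{m+1}$ is given by
\begin{equation}\label{eqn:ConnectingMap}
  \varphi_m(a)(v) = \kappa_m(a) \oplus \bigoplus_{y \in s_m^{-1}(v)} a(r_m(y)),
\end{equation}
where $\kappa_m(a) = a(\infty) \oplus \bigoplus_{f \in F_m} a(x_f) \in \mathbb{M}_{k_{m+1}}$.
\end{proposition}

\begin{proof}
The algebra $\Gamma(\End P_m)$ is spanned by the elements $a = t(\xi) t(\eta)^*$ where $\xi, \eta \in C(\Sigma_m)$ are either both supported over $W_{m+1}$ or both supported over $X_m$.  In the first case $\xi, \eta \in C(\Sigma_{m+1})$, and $a$ acts on $P_{m+1}(v)$ as $a(v)$ on the first summand of \eqref{eqn:Fibres} and as zero on the others.  In the second case, \eqref{eqn:Covariance} with $U = X_m$ gives
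\[ a = t(\xi) \pi^0(1_{X_m}) t(\eta)^* = \sum_i t(\xi \otimes u_i) t(\eta \otimes u_i)^*, \]
where $(\xi \otimes u_i)(\alpha e) = \xi(\alpha) u_i(e)$.  If $e$ and $e'$ are edges in $r^{-1}(X_m)$ with the same source, then $\sum_i u_i(e) u_i(e')$ is $1$ when $e = e'$ and is $0$ otherwise.  So $a$ acts on $P_{m+1}(v)$ as the direct sum of the operators $a(r(e))$ over the edges $e$ from $v$ to $X_m$.  Restricting to $A_m$ gives \eqref{eqn:ConnectingMap}, and this formula shows that $\varphi_m(a)$ is constant on $W_{m+2}$.  The unit of $\cstar(E)$ is $\pi^0(1) \in A_1$.

The algebra $A_m$ contains $\pi^0(C(X_m))$, so the closure of $\bigcup_m A_m$ contains $\pi^0(C(E^0))$.  If $\xi \in C(Y_m)$ or $\xi = 1_{\{f\} \times W_{m+1}}$ for some $f \in F_m$, then $\pi^1(\xi) = t(\xi) t(1_{W_{m+1}})^* \in A_{m+1}$.  These functions generate $C_c(E^1)$ as a right $C(E^0)$-module, and density follows.
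\end{proof}

In particular, $\cstar(E)$ is an AH-algebra.  Sending a projection to its range identifies $\K_0(A_m)$ with $\K^0(X_m) \oplus \Z$ as an ordered group.  A class in $\K_0(A_m)$ is positive in $\K_0(\cstar(E))$ if and only if its image in $\K_0(A_j)$ is positive for some $j \geq m$.

\section{Simplicity and Traces}

Let $R_m$ be the maximal rank of $P_m$ over $X_m$, and let $g_m$ be the maximal number of points in a fibre of $s_m$.  By \eqref{eqn:Fibres}, every fibre of $P_m$ has dimension at least $k_m$, and hence
\begin{equation}\label{eqn:RankGrowth}
  k_{m+1} \geq |F_m| \, k_m.
\end{equation}

\begin{definition}\label{defn:Admissible}
A tower is \emph{admissible} if the following hold for every $m \geq 1$.
\begin{enumerate}
  \item For each $j \leq m$, every point of $X_j$ is within distance $1/m$ of the range of a path which has source in $\{ x_f : f \in F_m \}$ and edges in $\coprod_i Y_i$.
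  \item $|F_m| \geq m g_m R_m$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:OrderOfChoices}
Since the maps $r_i$ are surjective, every point of $X_j$ is the range of a path with source in $X_m$ and edges in $\coprod_i Y_i$.  So a set $F_m$ as in Definition \ref{defn:Admissible} always exists.  It can be chosen as soon as the tower has been built up to $X_m$ and the number $g_m$ has been fixed.  In particular, $X_{m+1}$ and $Y_m$ may depend on $F_m$.
\end{remark}

Let $\tr$ denote the normalized trace on a matrix algebra.

\begin{proposition}\label{prop:SimpleUniqueTrace}
If $E$ is the graph of an admissible tower, then $\cstar(E)$ is simple and has a unique tracial state $\tau$.  Moreover, for $a \in A_m$ and $v \in W_{m+1}$,
\begin{equation}\label{eqn:TraceEstimate}
  | \tr(\varphi_m(a)(v)) - \tau(a) | \leq 4 \|a\| / m.
\end{equation}
\end{proposition}

\begin{proof}
A non-zero ideal of $\cstar(E)$ contains a non-zero element $a \in A_j$ for some $j$.  If $a(\infty) \neq 0$, then $\kappa_j(a) \neq 0$.  Otherwise, $a$ is non-zero on a ball in $X_j$.  By \eqref{eqn:ConnectingMap} and Definition \ref{defn:Admissible}(1), for large $m$ the image of $a$ in $A_m$ is non-zero at one of the points $x_f$, and so $\kappa_m(a) \neq 0$.  In either case there is an $m$ such that the image of $a$ in $A_{m+1}$ is non-zero in every fibre.  Then $a$ is full in $A_{m+1}$, and the ideal contains the unit.

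In \eqref{eqn:ConnectingMap}, the summand $\kappa_m(a)$ has size $k_{m+1} \geq m g_m R_m$, and the remaining summands have total size at most $g_m R_m$.  Hence
\[ | \tr(\varphi_m(a)(v)) - \tr(\kappa_m(a)) | \leq 2 \|a\| / m \]
for all $v \in W_{m+1}$.  Every tracial state on $A_{m+1}$ is an average of the normalized traces of the fibres.  So $|\tau(a) - \tr(\kappa_m(a))| \leq 2\|a\|/m$ for every tracial state $\tau$ on $\cstar(E)$.  This proves \eqref{eqn:TraceEstimate}, and letting $m \rightarrow \infty$ proves uniqueness.  A tracial state exists by compactness, since each $A_m$ has one.
\end{proof}

By the correspondence between traces and measures in \cite{Schafhauser}, the graph of an admissible tower has exactly one invariant measure.

\section{Positivity at a Prime}

For a prime $p$, let $BU(k)^\wedge_p$ be the $p$-completion of $BU(k)$ (see \cite{BousfieldKan} or \cite{Sullivan}).  Completion does not change $\K$-theory or cohomology with coefficients in $\Z_p$.  So if $Z$ is a finite complex, a map $c : Z \rightarrow BU(k)^\wedge_p$ has a class
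\[ [c] \in \K^0(Z; \Z_p) = \K^0(Z) \otimes \Z_p, \]
namely the pullback of the class of the universal bundle.  It also has Chern classes in $\mathrm{H}^{2i}(Z; \Z_p)$, and these depend only on $[c]$.

\begin{definition}
Let $Z$ be a connected finite complex.  A class $x \in \K^0(Z)$ is \emph{$p$-positive} if there are $k \geq 0$ and a map $c : Z \rightarrow BU(k)^\wedge_p$ with $[c] = x \otimes 1$.  In this case $k = \rank x$.
\end{definition}

A positive class is $p$-positive for every $p$.  The converse is an instance of Sullivan's fracture method \cite{Sullivan}.

\begin{lemma}\label{lem:Hasse}
Let $Z$ be a connected finite complex.  If $x \in \K^0(Z)$ is $p$-positive for every prime $p$, then $x$ is positive.
\end{lemma}

\begin{proof}
Let $k = \rank x \geq 0$.  The Chern classes and profinite completion give a commutative square
\[ \begin{tikzcd}
  BU(k) \arrow{r} \arrow{d} & \prod_p BU(k)^\wedge_p \arrow{d} \\
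  \prod_{i=1}^k K(\Z, 2i) \arrow{r} & \prod_p \prod_{i=1}^k K(\Z_p, 2i).
\end{tikzcd} \]
The spaces on the left are simply connected and of finite type, so on homotopy groups the horizontal maps tensor with the flat $\Z$-module $\prod_p \Z_p$.  The left vertical map is a rational equivalence, and hence its homotopy fibre has finite homotopy groups.  These are unchanged by tensoring with $\prod_p \Z_p$.  So the two vertical maps have equivalent fibres, and the square is a homotopy pullback.

For each $p$, choose $c_p : Z \rightarrow BU(k)^\wedge_p$ with $[c_p] = x \otimes 1$.  The Chern classes of $c_p$ are the images of the integral Chern classes of $x$.  Hence there is a vector bundle $\xi$ of rank $k$ on $Z$ whose classifying map induces $c_p$ for every $p$.  Now $[\xi] - x$ vanishes in $\K^0(Z) \otimes \Z_p$ for every $p$.  As $\K^0(Z)$ is finitely generated, $x = [\xi]$.
\end{proof}

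Let $\Lambda_p^d = S^{2d+1} / (\Z/p)$ be the standard lens space, so that $B\Z/p = \bigcup_d \Lambda_p^d$.  Let $L$ be the flat line bundle associated with a generator of the character group of $\Z/p$.  The bundle of functions on the fibres of $S^{2d+1} \rightarrow \Lambda_p^d$ is $L^0 \oplus L^1 \oplus \cdots \oplus L^{p-1}$, where the exponents denote tensor powers.  We will use the following three known results.

\begin{theorem}\label{thm:Quoted}
Let $p$ be a prime and let $Z$ be a finite complex.
\begin{enumerate}
  \item \textup{(Sullivan \cite{Sullivan})} The set of homotopy classes $[Z, BU(k)^\wedge_p]$ has a compact Hausdorff topology for which the map $c \mapsto [c]$ and the restriction maps to subcomplexes are continuous.
  \item \textup{(Dwyer-Zabrodsky \cite{DwyerZabrodsky}, Lannes \cite{Lannes}; see also \cite{JMO})} The map
  \[ \coprod_{k_0 + \cdots + k_{p-1} = k} \; \prod_{j=0}^{p-1} BU(k_j)^\wedge_p \longrightarrow \operatorname{Map}(B\Z/p, BU(k)^\wedge_p) \]
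  induced by $(\xi_0, \ldots, \xi_{p-1}) \mapsto \bigoplus_j \xi_j \otimes L^j$ is a weak homotopy equivalence.
  \item \textup{(Atiyah-Segal \cite{AtiyahSegal})} Let $R$ be the representation ring of $\Z/p$ and let $I$ be its augmentation ideal.  The natural map from the inverse system $(\K^0(Z) \otimes R/I^l)_l$ to the inverse system $(\K^0(Z \times \Lambda_p^d))_d$ is a pro-isomorphism.
\end{enumerate}
\end{theorem}

The next proposition is the main step.  In the application, the integer $t$ is the contribution of the point evaluations.

\begin{proposition}\label{prop:Persistence}
Let $Z$ be a connected finite complex, let $t \in \Z$, and suppose $x \in \K^0(Z)$ is not $p$-positive.  Then there is a $d \geq 1$ such that
\[ y = t + \sum_{j=0}^{p-1} x \cdot [L^j] \in \K^0(Z \times \Lambda_p^d) \]
is not $p$-positive.
\end{proposition}

\begin{proof}
Suppose $y$ is $p$-positive for every $d$, and let $k = \rank y$.  By Theorem \ref{thm:Quoted}(1), the sets
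\[ T_d = \{ c \in [Z \times \Lambda_p^d, BU(k)^\wedge_p] : [c] = y \otimes 1 \} \]
form an inverse system of non-empty compact Hausdorff spaces.  So the inverse limit is non-empty.  By the homotopy extension property, there is a map $c : Z \times B\Z/p \rightarrow BU(k)^\wedge_p$ whose restriction to $Z \times \Lambda_p^d$ lies in $T_d$ for every $d$.

View $c$ as a map from $Z$ to $\operatorname{Map}(B\Z/p, BU(k)^\wedge_p)$.  Since $Z$ is connected, Theorem \ref{thm:Quoted}(2) gives integers $k_j \geq 0$ and maps $c_j : Z \rightarrow BU(k_j)^\wedge_p$ such that $c$ is homotopic to $\bigoplus_j c_j \otimes L^j$.  Hence the element
\[ z = \sum_{j=0}^{p-1} [c_j] \otimes L^j - t - \sum_{j=0}^{p-1} x \otimes L^j \]
of the module $M = \K^0(Z) \otimes \Z_p \otimes R$ maps to zero in $\K^0(Z \times \Lambda_p^d) \otimes \Z_p$ for every $d$.  Tensoring with $\Z_p$ preserves pro-isomorphisms, so Theorem \ref{thm:Quoted}(3) gives $z \in \bigcap_l I^l M$.  The ring $\Z_p \otimes R \cong \Z_p[\Z/p]$ is local and Noetherian, $I$ generates a proper ideal in it, and $M$ is finitely generated.  By Krull's Intersection Theorem, $z = 0$.  As $R$ is free abelian on $L^0, \ldots, L^{p-1}$, comparing the coefficients of $L^1$ gives $[c_1] = x \otimes 1$.  So $x$ is $p$-positive, which is a contradiction.
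\end{proof}

\section{A Universal Graph}

We first treat finite complexes.

\begin{proposition}\label{prop:Universal}
There is an admissible tower whose graph $E$ has the following property.  If $Z$ is a finite simplicial complex and $S \subseteq \K^0(Z)$ is a finite set of non-positive classes, there is a positive group morphism $\psi : \K^0(Z) \rightarrow \K_0(\cstar(E))$ such that $\psi(x)$ is not positive for any $x \in S$.
\end{proposition}

\begin{proof}
We may assume $S \neq \emptyset$.  Up to isomorphism there are countably many pairs $(Z, S)$; list them as $(Z_i, S_i)$ for $i \geq 1$.  Let $x \in S_i$.  The restriction of $x$ to some component of $Z_i$ is not positive.  Fix such a component and call it $Z_{i, x, i}$.  By Lemma \ref{lem:Hasse}, we may also fix a prime $p(i, x)$ such that this restriction is not $p(i,x)$-positive.

The tower will have
\[ X_m = \coprod_{i \leq m} \coprod_{x \in S_i} Z_{i, x, m} \]
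for connected finite complexes $Z_{i, x, m}$, of which those with $m = i$ have just been specified.  Once the tower is built up to $X_i$, let
\[ \psi_i : \K^0(Z_i) \rightarrow \K^0(X_i) \oplus \Z = \K_0(A_i) \]
be the morphism given by restriction on each of the components $Z_{i, x, i}$, $x \in S_i$, and by zero on the other components of $X_i$ and on the summand $\Z$.  Then $\psi_i$ is positive.  For $m \geq i$ and $x \in S_i$, let $x_{i,m}$ be the restriction to $Z_{i, x, m}$ of the image of $\psi_i(x)$ in $\K_0(A_m)$.  We will arrange that
\begin{equation}\label{eqn:InductionHypothesis}
  x_{i,m} \text{ is not $p(i, x)$-positive whenever $i \leq m$ and $x \in S_i$.}
\end{equation}
For $m = i$, this holds by the choice of $p(i, x)$.

Suppose the tower has been built up to $X_m$ and \eqref{eqn:InductionHypothesis} holds for this $m$.  Let $g_m$ be the largest of the primes $p(i, x)$ with $i \leq m$, and choose $F_m$ as in Remark \ref{rem:OrderOfChoices}.  This determines $\kappa_m$.  Fix $i \leq m$ and $x \in S_i$, write $p = p(i, x)$, and let $t \in \Z = \K_0(\mathbb{M}_{k_{m+1}})$ be the image of $\psi_i(x)$ under $\kappa_m$.  Apply Proposition \ref{prop:Persistence} to $x_{i,m}$ and $t$ to obtain an integer $d$, and define
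\[ Z_{i, x, m+1} = Z_{i, x, m} \times \Lambda_p^d \qquad \text{and} \qquad Y_{i, x, m} = Z_{i, x, m} \times S^{2d+1}. \]
Let $Y_m$ be the disjoint union of the spaces $Y_{i, x, m}$.  On $Y_{i, x, m}$, let $r_m$ be the projection onto $Z_{i, x, m}$ and let $s_m$ be the $p$-fold covering of $Z_{i, x, m+1}$.  Then $r_m$ is surjective, and \eqref{eqn:ConnectingMap} gives
\[ x_{i,m+1} = t + \sum_{j=0}^{p-1} x_{i,m} \cdot [L^j]. \]
This class is not $p$-positive by the choice of $d$, which completes the induction.

The resulting tower is admissible.  By \eqref{eqn:InductionHypothesis}, if $x \in S_i$, then the image of $\psi_i(x)$ in $\K_0(A_m)$ is not positive for any $m \geq i$.  So the composition of $\psi_i$ with $\K_0(A_i) \rightarrow \K_0(\cstar(E))$ is the required morphism for $(Z_i, S_i)$.
\end{proof}

\begin{theorem}\label{thm:Universal}
Let $E$ be the graph in Proposition \ref{prop:Universal}.  Then $\cstar(E)$ is a simple, unital AH-algebra with a unique tracial state.  If $A$ is an AH-algebra, $S \subseteq \K_0(A)$ is finite, and $H$ is the subgroup generated by $S$, there is a group morphism $\psi : H \rightarrow \K_0(\cstar(E))$ such that, for $x \in S$, $\psi(x) \geq 0$ if and only if $x \geq 0$.
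\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{prop:InductiveLimit} and \ref{prop:SimpleUniqueTrace}.

The ordered group $\K_0(A)$ is an inductive limit of ordered groups $\K^0(X)$ with $X$ compact and metrizable.  Each such $X$ is a projective limit of finite simplicial complexes, and $\K^0(X)$ is the inductive limit of their ordered $\K^0$-groups.  Since $H$ is finitely presented and $S$ is finite, the inclusion of $H$ factors as
\[ \begin{tikzcd} H \arrow{r}{\lambda} & \K^0(Z) \arrow{r}{\mu} & \K_0(A), \end{tikzcd} \]
where $Z$ is a finite simplicial complex, $\mu$ is positive, and $\lambda(x)$ is positive for each positive $x \in S$.  If $x \in S$ is not positive, then neither is $\lambda(x)$, because $\mu$ is positive.  Apply Proposition \ref{prop:Universal} to the set of these non-positive classes $\lambda(x)$, and compose the resulting morphism with $\lambda$.
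\end{proof}

The ultrapower of an ordered group along an ultrafilter $\omega$ is ordered by declaring a sequence positive if its terms are positive for $\omega$-almost every index.

\begin{corollary}\label{cor:Ultrapower}
Let $E$ be as above and let $\omega$ be a free ultrafilter on $\mathbb{N}$.  For every AH-algebra $A$, there is an order embedding of $\K_0(A)$ into the ultrapower of $\K_0(\cstar(E))$ along $\omega$.
\end{corollary}

\begin{proof}
Write the countable group $\K_0(A)$ as an increasing union of finite sets and apply Theorem \ref{thm:Universal} to each of them.  The resulting morphisms define a morphism $\psi$ into the ultrapower such that $\psi(x) \geq 0$ if and only if $x \geq 0$.  If $\psi(x) = 0$, then $x \geq 0$ and $-x \geq 0$.  As $A$ is stably finite, $x = 0$.
\end{proof}

\section{Stable Rank}\label{sec:StableRank}

Proposition \ref{prop:Persistence} gives no bound on the dimension of the lens spaces.  When the obstruction is an Euler class, the dimension needed can be computed, and this leads to exact values for the stable rank.  Recall from \cite{Rieffel} that a unital \cstar-algebra $A$ satisfies $\sr(A) \leq l$ if the columns $b \in A^l$ with $b^*b$ invertible are dense in $A^l$.

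In this section, $e(\xi) \in \mathrm{H}^*(\,\cdot\,; \Z/2)$ is the mod 2 reduction of the top Chern class of $\xi$, and $L$ is the complexified tautological bundle on $\RP^{2d}$.  Thus $L \otimes L$ is trivial, $e(L)$ is the square of the generator of $\mathrm{H}^1(\RP^{2d}; \Z/2)$, and $e(L)^j \neq 0$ for $j \leq d$.

\begin{lemma}\label{lem:EulerClass}
Let $\xi$ and $\eta$ be vector bundles on a connected finite complex $Z$.  If $e(\xi) \neq 0$ and $\rank \eta \leq d$, then $e(\xi \oplus (\eta \otimes L)) \neq 0$ on $Z \times \RP^{2d}$.
\end{lemma}

\begin{proof}
By the splitting principle, $e(\eta \otimes L)$ is a monic polynomial in $e(L)$ of degree $\rank \eta$ with coefficients in $\mathrm{H}^*(Z; \Z/2)$.  So the K\"{u}nneth decomposition of $e(\xi) e(\eta \otimes L)$ has the non-zero component $e(\xi) \times e(L)^{\rank \eta}$.
\end{proof}

Fix $n \in \{1, 2, \ldots, \infty\}$.  If $n$ is finite, let $X_1$ be the closed unit ball of $\mathbb{C}^n$ and put $n_m = n$ for all $m$.  If $n = \infty$, let $X_1$ be a point and put $n_m = m$.  Given the tower up to $X_m$, choose $F_m$ as in Remark \ref{rem:OrderOfChoices} with $g_m = 2$.  This determines $k_{m+1}$ and $R_{m+1} = k_{m+1} + 2R_m$.  Define
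\[ d_m = n_m (R_{m+1} - R_m), \qquad X_{m+1} = X_m \times \RP^{2d_m}, \qquad Y_m = X_m \times S^{2d_m}. \]
Let $r_m$ be the projection and let $s_m$ be the double covering.  The tower is admissible; let $E$ be its graph.  When $n$ is finite, $R_1 = 1$ and induction give
\begin{equation}\label{eqn:Dimension}
  \dim X_m = 2n R_m.
\end{equation}

From now on, $P_m$ means $P_m|X_m$, and $L_m$ is the bundle $L$ on the factor $\RP^{2d_m}$.  By \eqref{eqn:Fibres} and \eqref{eqn:ConnectingMap},
\begin{equation}\label{eqn:DoubleCover}
  P_{m+1} = \theta^{k_{m+1}} \oplus P_m \oplus (P_m \otimes L_m) \quad \text{and} \quad \varphi_m(a) = \kappa_m(a) \oplus a \oplus (a \otimes 1)
\end{equation}
over $X_{m+1}$.  Define line bundles $\ell_m \subseteq P_m$ by $\ell_1 = P_1$ and $\ell_{m+1} = \ell_m \otimes L_m$, the latter lying in the third summand of \eqref{eqn:DoubleCover}.

\begin{theorem}\label{thm:StableRank}
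The algebra $\cstar(E)$ is simple and unital, has a unique tracial state, and has stable rank $n + 1$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:SimpleUniqueTrace}, only the stable rank needs to be computed.

Suppose $n$ is finite.  The non-injective linear maps $\mathbb{C}^R \rightarrow \mathbb{C}^{(n+1)R}$ form a finite union of submanifolds of real codimension at least $2nR + 2$.  By \eqref{eqn:Dimension} and transversality, the fibrewise injective bundle maps $P_m \rightarrow P_m^{\oplus (n+1)}$ are dense.  So $\sr(A_m) \leq n + 1$ for all $m$, and hence $\sr(\cstar(E)) \leq n + 1$.

For the lower bound, let $l = n$ if $n$ is finite, and let $l$ be any positive integer if $n = \infty$.  We show $\sr(\cstar(E)) > l$.  There is an $m$ such that $n_j \geq l$ for all $j \geq m$ and $X_m$ contains a closed ball $\Delta$ of dimension $2lR_m$.  For finite $n$, take $m = 1$.  For $n = \infty$, take $m = 2l + 1$ and note that $\dim X_m \geq 2d_{m-1} \geq (m-1) R_m$.  Identify $\Delta$ with the unit ball of $\mathbb{C}^{lR_m}$, and fix an isometric trivialization of $\Hom(\ell_m, P_m^{\oplus l})$ over $\Delta$.  By the Tietze Extension Theorem, there is a column $a \in A_m^l$ whose restriction to $\ell_m$ is the section $z \mapsto z$ over $\Delta$.

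For $j \geq m$, let $M_j = \prod_{m \leq i < j} \RP^{2d_i}$, so that $\Delta \times M_j \subseteq X_j$.  By \eqref{eqn:DoubleCover} and induction, over $\Delta \times M_j$ we have
\[ \Hom(\ell_j, P_j^{\oplus l}) = \theta^{lR_m} \oplus \zeta_j, \]
where $\zeta_m = 0$ and
\[ \zeta_{j+1} = \zeta_j \oplus (\eta_j \otimes L_j), \qquad \eta_j = \Hom\big(\ell_j, (\theta^{k_{j+1}} \oplus P_j)^{\oplus l}\big). \]
Moreover, the restriction to $\ell_j$ of the image of $a$ in $A_j^l$ is the section $(z, 0)$.  Since $\rank \eta_j = l(R_{j+1} - R_j) \leq d_j$, Lemma \ref{lem:EulerClass} gives $e(\zeta_j) \neq 0$ for all $j \geq m$.

If $\sr(\cstar(E)) \leq l$, there are $j \geq m$ and $b \in A_j^l$ with $b^*b$ invertible and $\|a - b\| < 1$.  The restriction of $b$ to $\ell_j$ is a nowhere vanishing section of $\theta^{lR_m} \oplus \zeta_j$ over $\Delta \times M_j$.  On $\partial \Delta \times M_j$ the section $(z, 0)$ has norm one, so the straight line homotopy between the two sections does not vanish there.  Hence the mod 2 Euler class of $\theta^{lR_m} \oplus \zeta_j$ relative to the section $(z, 0)$ on $\partial \Delta \times M_j$ is zero.  But this class is the product of $e(\zeta_j)$ with the generator of $\mathrm{H}^{2lR_m}(\Delta, \partial \Delta; \Z/2)$, which is non-zero by the K\"{u}nneth Theorem.  This contradiction completes the proof.
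\end{proof}

Finite, simple, unital, $\mathcal{Z}$-stable \cstar-algebras have stable rank one \cite{Rordam}, so none of these algebras is $\mathcal{Z}$-stable.  We finish by computing how large the trace of a class must be in order to force positivity.

\begin{theorem}\label{thm:Threshold}
With $E$ as above and $\tau$ the tracial state on $\cstar(E)$,
\[ \sup \{ \tau(x) : x \in \K_0(\cstar(E)) \text{ is not positive} \} = n. \]
\end{theorem}

\begin{proof}
Suppose $n$ is finite and $\tau(x) > n$.  By \eqref{eqn:TraceEstimate}, for large $m$ the class $x$ is represented by an element of $\K^0(X_m) \oplus \Z$ whose first entry has rank greater than $nR_m$ and whose second entry is positive.  A class in $\K^0(X_m)$ of rank at least $\frac{1}{2} \dim X_m$ is positive (see \cite[Chapter 9]{Husemoller}).  So $x$ is positive by \eqref{eqn:Dimension}.

For the other inequality, let $n$ be arbitrary and fix $m$.  On $X_{m+1}$, consider the bundle $\xi = (\ell_{m+1} \otimes L_m)^{\oplus d_m}$, and let
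\[ y_m = ([\xi] - [\ell_{m+1}], 0) \in \K_0(A_{m+1}). \]
For $j \geq m+1$, let $(\xi_j, t_j)$ be the bundle on $X_j$ and the rank at $\infty$ obtained from $(\xi, 0)$ by applying the connecting maps.  By \eqref{eqn:DoubleCover},
\[ \ell_{j+1} \otimes \xi_{j+1} = (\ell_j \otimes \xi_j) \oplus \big( \ell_j \otimes (\theta^{t_{j+1}} \oplus \xi_j) \otimes L_j \big). \]
The connecting maps are unital and act on ranks by positive linear maps.  Since $\rank \xi \leq n_m R_{m+1}$, it follows that $\rank \xi_j \leq n_m R_j$ and $t_j \leq n_m k_j$ for all $j \geq m+1$.  Hence
\[ t_{j+1} + \rank \xi_j \leq n_m (R_{j+1} - R_j) \leq d_j. \]
As $e(\ell_{m+1} \otimes \xi) = e(L_m)^{d_m} \neq 0$, Lemma \ref{lem:EulerClass} gives $e(\ell_j \otimes \xi_j) \neq 0$ for all $j \geq m+1$.

The image of $\ell_{m+1}$ on $X_j$ contains $\ell_j$.  So if $y_m$ were positive in $\K_0(\cstar(E))$, then for some $j$ there would be a bundle $\eta$ with $[\xi_j] = [\ell_j \oplus \eta]$ in $\K^0(X_j)$.  Then $\ell_j \otimes \xi_j$ would have the same rank and the same Chern classes as $\theta^1 \oplus (\ell_j \otimes \eta)$, and its top Chern class would vanish.  Therefore $y_m$ is not positive.

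Let $q$ be the unit of the summand $\mathbb{M}_{k_{m+1}}$ of $A_{m+1}$.  Its image in $A_{m+2}$ has rank $k_{m+1}$ in every fibre, so $\tau(q) \leq k_{m+1}/k_{m+2} \leq 1/m$ by \eqref{eqn:RankGrowth}.  Also $R_{m+1} \geq |F_m| \geq m R_m$.  Hence
\[ \tau(y_m) = \frac{n_m (R_{m+1} - R_m) - 1}{R_{m+1}} \, (1 - \tau(q)) \]
converges to $n$ as $m \rightarrow \infty$.
\end{proof}

\end{document}
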